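\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Stab}{\mathrm{Stab}_{\Lambda}(\D)}
\newcommand{\Stabo}{\mathrm{Stab}^{\circ}_{\Lambda}(\D)}
\newcommand{\Auto}{\mathrm{Aut}^{\circ}_{\Lambda}(\D)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\phi}{\varphi}

\title{Mass Growth and Eventual Displacement: a Short Proof}
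\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Woolf's theorem comparing the mass growth of an auto-equivalence with its eventual displacement on the space of stability conditions. The equality case needs one extra term, the mass growth of the inverse, and we show by example that it is false without this term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} proposed treating an exact endofunctor of a triangulated category $\D$ as a dynamical system. In the dictionary with surfaces which guides the subject, the stability space $\Stab$ stands in for Teichm\"uller space, and the mass of an object for the length of a curve. So the speed at which an auto-equivalence $\alpha$ moves stability conditions should be governed by the rate at which it stretches objects. Kikuta \cite{Kikuta} and Barbacovi and Kim \cite{BK} proved statements of this kind for auto-equivalences preserving an orbit of $\widetilde{GL}{}^+_2(\R)$. The general theorem is due to Woolf \cite{Woolf}.

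To state it, suppose that $\alpha$ preserves the component of a stability condition $\sigma$. Let $h_{\sigma,t}(\alpha)$ be its mass growth \cite{DHKK,Ikeda}, and let $d(\alpha)=\lim_n d(\sigma,\alpha^n\sigma)/n$ be its \emph{eventual displacement} in the Bridgeland metric. According to \cite[Proposition 4.6]{Woolf},
\begin{equation}\label{woolf}
d(\alpha)\geq \max\left\{h_{\sigma,0}(\alpha),\ \left|\lim_{t\to\pm\infty}\frac{h_{\sigma,t}(\alpha)}{t}\right|\right\}.
\end{equation}
Consequently $\langle\alpha\rangle$ acts freely and properly on the component unless the mass growth vanishes identically \cite[Corollary 4.7]{Woolf}. We prove both statements in full.

The same proposition asserts that \eqref{woolf} is an equality if the component contains an algebraic stability condition. This assertion has to be corrected. Under that hypothesis Theorem \ref{main} gives
\begin{equation}\label{corrected}
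d(\alpha)= \max\left\{h_{\sigma,0}(\alpha),\ h_{\sigma,0}(\alpha^{-1}),\ \left|\lim_{t\to\pm\infty}\frac{h_{\sigma,t}(\alpha)}{t}\right|\right\}.
\end{equation}
Thus equality holds in \eqref{woolf} exactly when the new term is redundant, as it is for saturated categories. Proposition \ref{counterexample} exhibits an Ext-finite complex linear category for which it is not redundant. Automorphisms of free groups show a similar asymmetry between forward and backward growth \cite{HM}.

The only earlier argument for the general theorem known to us is that of \cite{Woolf}. It restricts the supremum in the metric to semistable objects, deforms $\sigma$ until every simple object has charge $i$, and applies the triangle inequality for mass along composition series. That inequality \cite[Proposition 3.3]{Ikeda} is the substantial input. Its proof rests on the geometry of Harder--Narasimhan polygons, and a gap in it was recently filled by Halpern-Leistner and Robotis \cite{HLR}.

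We keep Woolf's idea of reducing to the simple objects, but need none of these three steps. For \emph{any} algebraic stability condition, mass agrees up to a bounded factor with the total length of cohomology. Length is subadditive by the long exact sequence, and bounded factors do not affect growth rates. This gives one estimate, uniform over all objects and all auto-equivalences, which can be substituted straight into the definition of the metric. Avoiding the deformation also avoids assuming that the deformed charge factors through $\Lambda$. Length already appears in \cite{Ikeda,Woolf} as the mass for that special charge, and Yoshida \cite{Yoshida} uses a related two-sided comparison, of mass with complexity, to compute entropy.

The same estimate applies on the quotient by $\CC$. There we obtain the lower bounds of \cite[Lemma 4.14 and Proposition 4.16]{Woolf} with no hypothesis on the category or the component, and show that they are attained in the algebraic case.

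Section \ref{background} fixes notation. The estimate is in Section \ref{uniform}, and the results on displacement are deduced in Section \ref{displacement}. Section \ref{asymmetric} contains the counterexample, on which none of the earlier proofs depend.

\section{Stability Conditions and Mass Growth}\label{background}

This section lists the definitions and the few formal consequences of them that we use.

\subsection{Stability conditions}

Let $\D$ be a non-zero triangulated category and $K(\D)\to\Lambda$ a surjection onto a lattice of finite rank. We consider stability conditions $\sigma=(P,Z)$ in the sense of \cite{Bri07} whose charge factors through $\Lambda$ and which have the support property. If $E\neq0$ has Harder--Narasimhan factors $A_1,\dots,A_r$ of phases $\phi_1>\dots>\phi_r$, set
\[
\phi^+_\sigma(E)=\phi_1,\qquad \phi^-_\sigma(E)=\phi_r,\qquad m_{\sigma,t}(E)=\sum_j|Z(A_j)|e^{\phi_jt},\qquad m_\sigma=m_{\sigma,0}.
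\]
We drop $\sigma$ from the notation when it is fixed. Suprema and infima over $E$ always range over non-zero objects. The following consequences of the axioms are standard, see \cite[\S3]{Bri07}.
\begin{enumerate}
\item[(a)] For an interval $J$, zero and the objects with $\phi^\pm(E)\in J$ form a subcategory $P(J)$ closed under extensions and summands.
\item[(b)] If $\Hom(E,F)\neq0$ then $\phi^-(E)\leq\phi^+(F)$. The morphisms $A_1\to E$ and $E\to A_r$ are non-zero.
\item[(c)] $P(0,1]$ is the heart of a bounded t-structure. If $H^k$ denotes its cohomology, the Harder--Narasimhan factors of $E$ are those of the objects $H^k(E)[-k]$.
\end{enumerate}
One calls $\sigma$ \emph{algebraic} if this heart has finite length and only finitely many simple objects up to isomorphism.

The complex manifold $\Stab$ is topologised by the generalised metric
\[
d(\sigma,\tau)=\sup_E\max\left\{\left|\log\frac{m_\sigma(E)}{m_\tau(E)}\right|,\ |\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|\right\}.
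\]
Fix a connected component $\Stabo$. The metric is finite on it, because the points at finite distance from a given one form an open and closed set. Let $\Auto$ be the group of exact auto-equivalences which descend to automorphisms of $\Lambda$ and preserve this component. It acts by holomorphic isometries, via $\beta\sigma=(\beta P,Z\circ\beta^{-1})$. The mass and phases of $\beta E$ in $\beta\sigma$ are those of $E$ in $\sigma$, so
\begin{equation}\label{metric}
d(\sigma,\beta\sigma)=\sup_E\max\left\{\left|\log\frac{m(\beta E)}{m(E)}\right|,\ |\phi^\pm(\beta E)-\phi^\pm(E)|\right\}.
\end{equation}
There is a commuting action of $\CC$. Passing from $\sigma$ to $\sigma\cdot w$ multiplies masses by $e^{\pi\Im w}$ and subtracts $\Re w$ from phases.

\subsection{Mass growth}

Let $\alpha\in\Auto$ and $\sigma\in\Stabo$. The \emph{mass growth} and the upper and lower \emph{phase growth} of $\alpha$ are
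\begin{gather*}
h_{\sigma,t}(\alpha)=\sup_E\limsup_{n\to\infty}\frac{\log m_{\sigma,t}(\alpha^nE)}{n},\\
\phi^+_\sigma(\alpha)=\sup_E\limsup_{n\to\infty}\frac{\phi^+_\sigma(\alpha^nE)}{n},\qquad
\phi^-_\sigma(\alpha)=\inf_E\liminf_{n\to\infty}\frac{\phi^-_\sigma(\alpha^nE)}{n}.
\end{gather*}
Applying $\alpha$ to an object changes $\log m$ and $\phi^\pm$ by at most $d(\sigma,\alpha\sigma)$, and replacing $\sigma$ by $\tau$ changes them by at most $d(\sigma,\tau)$. Hence $h_{\sigma,0}(\alpha)$ and $\phi^\pm_\sigma(\alpha)$ are finite and independent of $\sigma\in\Stabo$.

The support property gives $\mu>0$ with $|Z(A)|\geq\mu$ for all semistable $A\neq0$. Therefore
\[
\mu\, e^{t\phi^\pm(E)}\leq m_{\sigma,t}(E)\leq m(E)\,e^{t\phi^\pm(E)}\qquad\text{for }\pm t\geq0.
\]
Replacing $E$ by $\alpha^nE$ and taking growth rates gives the bounds of Fan and Filip \cite[Theorem 2.2.6]{FF}, as in \cite[Proposition 3.2]{Woolf}:
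\begin{equation}\label{slopes}
\phi^\pm_\sigma(\alpha)\,t\leq h_{\sigma,t}(\alpha)\leq h_{\sigma,0}(\alpha)+\phi^\pm_\sigma(\alpha)\,t\qquad\text{for }\pm t\geq0.
\end{equation}
In particular $h_{\sigma,0}(\alpha)\geq0$, and the limits in \eqref{woolf} exist and equal $\phi^\pm_\sigma(\alpha)$.

\section{Uniform Bounds for Mass and Phase}\label{uniform}

For an algebraic stability condition, the effect of an auto-equivalence on one object controls its effect on all of them.

\begin{lemma}\label{key}
Let $\sigma$ be algebraic, and let $G=\bigoplus_iS_i$ be the sum of the simple objects of its heart. There is a constant $C>0$ such that, for every exact auto-equivalence $\beta$ and every $E\neq0$,
\begin{gather}
m(\beta E)\leq C\,m(\beta G)\,m(E),\label{massbound}\\
\phi^-(\beta G)-1\leq\phi^\pm(\beta E)-\phi^\pm(E)\leq\phi^+(\beta G).\label{phasebound}
\end{gather}
\end{lemma}

\begin{proof}
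Let $\ell(E)=\sum_k\operatorname{length}H^k(E)$. This is invariant under shifts, additive on direct sums and, by the long exact sequence, subadditive on exact triangles. As $E$ is an iterated extension of $\ell(E)$ shifts of the $S_i$,
\[
\ell(\beta E)\leq\ell(E)\max_i\ell(\beta S_i)\leq\ell(E)\,\ell(\beta G).
\]
The finitely many charges $Z(S_i)$ have arguments in $(0,\pi]$, so some unit vector in the plane has positive inner product with all of them. For $A$ in the heart, $Z(A)$ is a sum of $\ell(A)$ of these charges. Hence there is $c\geq1$, independent of $A$, with $c^{-1}\ell(A)\leq|Z(A)|\leq c\,\ell(A)$. Summing over the Harder--Narasimhan factors of the $H^k(E)$ gives, by (c),
\begin{equation}\label{compare}
c^{-1}\ell(E)\leq m(E)\leq c\,\ell(E).
\end{equation}
So \eqref{massbound} holds with $C=c^3$.

Put $a=\phi^-(\beta G)-1$ and $b=\phi^+(\beta G)$. An object of $P(\phi)$ is an iterated extension of objects $S_i[k]$, where $k$ is the integer with $\phi-1\leq k<\phi$. So $\beta P(\phi)\subset P[\phi+a,\phi+b]$ by (a). We finish with the argument of \cite[Lemma 6.1]{Bri07}. Applying $\beta$ to the Harder--Narasimhan filtration of $E$ shows that
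\[
\phi^+(\beta E)\leq\phi^+(E)+b,\qquad\phi^-(\beta E)\geq\phi^-(E)+a.
\]
The morphisms $\beta A_1\to\beta E$ and $\beta E\to\beta A_r$ are non-zero, so by (b)
\[
\phi^+(\beta E)\geq\phi^-(\beta A_1)\geq\phi^+(E)+a,\qquad
\phi^-(\beta E)\leq\phi^+(\beta A_r)\leq\phi^-(E)+b.\qedhere
\]
\end{proof}

\section{Displacement of Auto-equivalences}\label{displacement}

We apply Lemma \ref{key} first on the stability space and then on its quotient by $\CC$.

\subsection{Eventual displacement}\label{isometries}

Let $\alpha$ be an invertible isometry of a metric space. The sequence $d(x,\alpha^nx)$ is subadditive, so by Fekete's Lemma
\[
d(\alpha)=\lim_{n\to\infty}\frac{d(x,\alpha^nx)}{n}=\inf_{n\geq1}\frac{d(x,\alpha^nx)}{n}
\]
exists. It does not depend on $x$, since replacing $x$ by $y$ changes the numerator by at most $2d(x,y)$. In particular $d(x,\alpha^nx)\geq|n|\,d(\alpha)$ for all $x$ and all $n\in\Z$.

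Suppose $d(\alpha)>0$. Then an open ball of radius $d(\alpha)/2$ is disjoint from its image under $\alpha^n$ for all $n\neq0$. Moreover $d(y,\alpha^nx)\to\infty$ as $|n|\to\infty$, so distinct orbits are a positive distance apart. Thus $\langle\alpha\rangle$ acts freely and properly.

\subsection{The action on the stability space}

By \eqref{slopes}, the following result contains both \eqref{woolf} and \eqref{corrected}.

\begin{theorem}\label{main}
For $\alpha\in\Auto$ and $\sigma\in\Stabo$,
\[
d(\alpha)\geq\max\left\{h_{\sigma,0}(\alpha),\ h_{\sigma,0}(\alpha^{-1}),\ |\phi^+_\sigma(\alpha)|,\ |\phi^-_\sigma(\alpha)|\right\}.
\]
The two sides are equal if some stability condition in $\Stabo$ is algebraic.
\end{theorem}

\begin{proof}
Write $d_n=d(\sigma,\alpha^n\sigma)=d(\sigma,\alpha^{-n}\sigma)$ and fix $E\neq0$. By \eqref{metric}, each of
\[
\log m(\alpha^nE),\qquad\log m(\alpha^{-n}E),\qquad\phi^+(\alpha^nE),\qquad\phi^-(\alpha^nE)
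\]
has modulus at most $d_n+O(1)$. So all four growth rates lie in $[-d(\alpha),d(\alpha)]$, which is the inequality.

Neither side depends on $\sigma\in\Stabo$, so for the equality we may take $\sigma$ algebraic. Apply Lemma \ref{key} to the pair $(\alpha^n,E)$, and apply \eqref{massbound} also to the pair $(\alpha^{-n},\alpha^nE)$. Substituting into \eqref{metric} gives
\[
d_n\leq\max\left\{\log\bigl(Cm(\alpha^nG)\bigr),\ \log\bigl(Cm(\alpha^{-n}G)\bigr),\ \phi^+(\alpha^nG),\ 1-\phi^-(\alpha^nG)\right\}.
\]
Dividing by $n$ and taking upper limits, we find
\[
d(\alpha)\leq\max\left\{h_{\sigma,0}(\alpha),\ h_{\sigma,0}(\alpha^{-1}),\ \phi^+_\sigma(\alpha),\ -\phi^-_\sigma(\alpha)\right\}.\qedhere
\]
\end{proof}

\begin{corollary}[{\cite[Corollary 4.7]{Woolf}}]
Let $\alpha\in\Auto$ and $\sigma\in\Stabo$, and suppose $h_{\sigma,t}(\alpha)\neq0$ for some $t$. Then $\langle\alpha\rangle$ acts freely and properly on $\Stabo$, it has no bounded orbit, and the quotient map is a holomorphic covering of complex manifolds.
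\end{corollary}

\begin{proof}
If $d(\alpha)=0$ then $h_{\sigma,t}(\alpha)=0$ for all $t$, by Theorem \ref{main} and \eqref{slopes}. So $d(\alpha)>0$, and the first two claims follow from \S\ref{isometries}. The third holds for any free and proper action of $\Z$ by biholomorphisms.
\end{proof}

\begin{remark}
The term $h_{\sigma,0}(\alpha^{-1})$ arises because the metric requires a lower bound for the ratio of masses as well as an upper bound. Subadditivity along composition series supplies only the upper bound, whereas in the proof of \cite[Proposition 4.6]{Woolf} it is applied inside an absolute value.
\end{remark}

\begin{example}[Saturated categories]
Let $\D$ be the perfect derived category of a smooth proper dg-algebra over a field, let $\alpha$ be linear over that field, and suppose $\Stabo$ contains an algebraic stability condition. On such a component mass growth equals categorical entropy \cite[Theorem 3.14]{Ikeda}. For such a category $\alpha$ and $\alpha^{-1}$ have the same entropy at $t=0$ \cite[Lemma 2.11]{FFO}. So the extra term in \eqref{corrected} is redundant, and \eqref{woolf} is an equality as originally stated.
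\end{example}

\subsection{The action on the quotient}

Give $\Stabo/\CC$ the metric $d(\overline\sigma,\overline\tau)=\inf_{w\in\CC}d(\sigma,\tau\cdot w)$, and let $\overline\alpha$ be the isometry induced by $\alpha$.

\begin{proposition}\label{quotient}
For $\alpha\in\Auto$ and $\sigma\in\Stabo$,
\[
d(\overline\alpha)\geq\frac12\max\left\{h_{\sigma,0}(\alpha)+h_{\sigma,0}(\alpha^{-1}),\ \phi^+_\sigma(\alpha)-\phi^-_\sigma(\alpha)\right\}.
\]
The two sides are equal if some stability condition in $\Stabo$ is algebraic.
\end{proposition}

\begin{proof}
For $\beta\in\Auto$ put
\[
M(\beta)=\sup_E\log\frac{m(\beta E)}{m(E)},\qquad
\Phi(\beta)=\sup_{E,\pm}\bigl(\phi^\pm(\beta E)-\phi^\pm(E)\bigr).
\]
The corresponding infima are $-M(\beta^{-1})$ and $-\Phi(\beta^{-1})$. Replacing $\beta\sigma$ by $\beta\sigma\cdot w$ in \eqref{metric} translates the logarithms by $-\pi\Im w$ and, independently, the phase differences by $\Re w$. As in \cite[Lemma 4.14]{Woolf}, the best choice centres each range at zero. Thus
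\[
2\,d(\overline\sigma,\overline{\beta\sigma})=\max\left\{M(\beta)+M(\beta^{-1}),\ \Phi(\beta)+\Phi(\beta^{-1})\right\}.
\]
Both $M$ and $\Phi$ are subadditive under composition, and are bounded in modulus by $d(\sigma,\beta\sigma)$. So the limits below exist and are finite. Testing on one object at a time shows that
\[
\lim_{n\to\infty}\frac{M(\alpha^{\pm n})}{n}\geq h_{\sigma,0}(\alpha^{\pm1}),\qquad
\lim_{n\to\infty}\frac{\Phi(\alpha^{\pm n})}{n}\geq\pm\phi^\pm_\sigma(\alpha),
\]
which proves the inequality. For the equality take $\sigma$ algebraic. Lemma \ref{key} gives
\[
M(\alpha^{\pm n})\leq\log\bigl(Cm(\alpha^{\pm n}G)\bigr),\quad
\Phi(\alpha^n)\leq\phi^+(\alpha^nG),\quad
\Phi(\alpha^{-n})\leq1-\phi^-(\alpha^nG),
\]
so each of the four limits equals its lower bound.
\end{proof}

By \S\ref{isometries}, the action of $\langle\overline\alpha\rangle$ is free and proper whenever the bound in Proposition \ref{quotient} is positive.

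\section{An Auto-equivalence with Asymmetric Mass Growth}\label{asymmetric}

It remains to show that the extra term in \eqref{corrected} is needed. The example is a reflection functor in the sense of Bernstein, Gelfand and Ponomarev \cite{BGP}, for a triangular quiver whose arrows are weighted asymmetrically. Reflection functors with non-semisimple rings at the vertices are studied in \cite{GLS,Kulshammer}, and their description by cones is treated in general in \cite{DJW}. We construct the one we need directly.

\subsection{The category}

Let $\V$ be the category of finite-dimensional $\CC[x]$-modules on which $x$ acts nilpotently. Let $R,I\colon\V\to\V$ be restriction and extension of scalars along $x\mapsto x^2$. These functors are exact, and
\[
\dim RV=\dim V,\qquad\dim IV=2\dim V.
\]
The $\CC[x^2]$-linear dual of $\CC[x]$ is freely generated over $\CC[x]$ by the functional $f+gx\mapsto g$, where $f,g\in\CC[x^2]$. So induction agrees with coinduction, and $I$ is both left and right adjoint to $R$.

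Let $\A$ be the category of triples $V=(V_1,V_2,V_3)$ of objects of $\V$ equipped with maps
\[
p\colon V_1\to IV_2,\qquad p'\colon V_2\to IV_3,\qquad q\colon V_1\to RV_3.
\]
It is abelian, with kernels and cokernels computed termwise. It has finite length, and its simple objects are $S_1,S_2,S_3$, where $S_j$ is $\CC$ in position $j$ and zero elsewhere. Put $\D=\D^b(\A)$, and identify $\Lambda=K(\D)$ with $\Z^3$ by dimension vectors.

Any three charges $Z(S_j)$ with arguments in $(0,\pi]$ determine a stability condition with heart $\A$, and the stability conditions with this heart form a connected set \cite[\S5]{Bri09}. They are algebraic. Let $\Stabo$ be the component containing them, and let $\sigma=(P,Z)$ be the one with
\[
Z(v_1,v_2,v_3)=-v_1+i(v_2+v_3).
\]

\subsection{The reflection functor}

A bounded complex over $\A$ is a triple as above in which the $V_j$ are bounded complexes. Given one, set $T=IV_2\oplus RV_3$ and $u=(p,q)\colon V_1\to T$, and define
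\[
\alpha V=(V_2,V_3,\Cone u).
\]
Its three structure maps are $p'$, the adjoint of the inclusion $RV_3\to\Cone u$, and the adjoint of the inclusion $IV_2\to\Cone u$.

Conversely, given a triple $W$, set $T=IW_1\oplus RW_2$. The adjoints of its maps $q$ and $p'$ form a map $w\colon T\to W_3$. Writing $\Fib w=\Cone(w)[-1]$, define $\alpha'W=(\Fib w,W_1,W_2)$, with structure maps given by the projection $\Fib w\to T$ and by $p\colon W_1\to IW_2$.

Both constructions commute with shifts and cones and preserve quasi-isomorphisms, so they define exact endofunctors of $\D$. They are mutually inverse. Indeed, the usual natural quasi-isomorphisms
\begin{align*}
V_1&\longrightarrow\Fib(T\to\Cone u),& v&\longmapsto(uv,0,-v),\\
\Cone(\Fib w\to T)&\longrightarrow W_3,& (t,t',y)&\longmapsto wt-y
\end{align*}
commute strictly with the maps to $T$ and from $T$ respectively. They therefore give isomorphisms $V\cong\alpha'\alpha V$ and $\alpha\alpha'W\cong W$ in $\D$.

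For $V\in\A$ the only possible non-zero cohomology objects of $\alpha V$ are
\begin{equation}\label{cohomology}
H^{-1}(\alpha V)=(0,0,\ker u),\qquad H^0(\alpha V)=(V_2,V_3,\coker u).
\end{equation}
So $\alpha$ acts on $\Lambda$ by
\[
[\alpha](v_1,v_2,v_3)=(v_2,\ v_3,\ -v_1+2v_2+v_3).
\]
The characteristic polynomial $\lambda^3-\lambda^2-2\lambda+1$ takes the values $-7,1,-\frac18,1$ at $-2,0,\frac12,2$. It therefore has one root in each of $(-2,0)$, $(0,\frac12)$ and $(\frac12,2)$. Hence $[\alpha]$ is diagonalisable, and the spectral radii $\rho_\pm$ of $[\alpha]^{\pm1}$ satisfy $\rho_+<2<\rho_-$.

\subsection{Its growth rates}

\begin{proposition}\label{counterexample}
The auto-equivalence $\alpha$ preserves $\Stabo$, and
\[
\phi^\pm_\sigma(\alpha)=0,\qquad h_{\sigma,0}(\alpha)<\log2<h_{\sigma,0}(\alpha^{-1})=d(\alpha).
\]
In particular \eqref{woolf} is strict, although $\sigma$ is algebraic.
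\end{proposition}

\begin{proof}
\emph{The component is preserved.} Let $0\neq V\in\A$ be semistable. If it has phase $1$ then $V_2=V_3=0$, so $\alpha V[-1]\in\A$ by \eqref{cohomology}. Otherwise its subobject $(\ker u,0,0)$ must vanish, as it would have phase $1$. In that case $\alpha V\in\A$ and $v_1\leq2v_2+v_3$, so the phase of $V$ is at most $\theta=\arg(-2+i)/\pi<1$. It follows that $\alpha P(\theta-1,\theta]\subset\A$. Nested hearts of bounded t-structures coincide, so $\alpha\sigma\cdot(\theta-1)$ has heart $\A$. Hence it lies in $\Stabo$, and so does $\alpha\sigma$.

\emph{Forward growth.} Suppose $V\in\A$ has $p$ and $p'$ injective. Then $u$ is injective, so $\alpha V=(V_2,V_3,\coker u)\in\A$. The map $RV_3\to\coker u$ is injective because $p$ is. Its adjoint $V_3\to I\coker u$ is injective too: if $K$ is the kernel then $RK$ maps to zero in $\coker u$, so $K=0$. Thus the first two structure maps of $\alpha V$ are again injective. Starting from $S_3$, we conclude that $X_n=\alpha^nS_3\in\A$ for all $n\geq0$. So $\ell(X_n)$ is the sum of the entries of $[\alpha]^n(0,0,1)$, which is $O(\rho_+^n)$.

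The objects $X_0,X_1,X_2$ have dimension vectors $(0,0,1)$, $(0,1,1)$, $(1,1,3)$. The triangulated subcategory they generate thus contains $S_3$, then $S_2$, then $S_1$, and so is $\D$. Hence any $E$ is a finite iterated extension of objects $X_j[k]$ with $0\leq j\leq2$, and $\alpha^nE$ is an iterated extension of the corresponding $X_{n+j}[k]\in\A[k]$. It follows that $\phi^\pm(\alpha^nE)$ are bounded for $n\geq0$ and that $\ell(\alpha^nE)=O(\rho_+^n)$. So $\phi^\pm_\sigma(\alpha)=0$ and, by \eqref{compare}, $h_{\sigma,0}(\alpha)\leq\log\rho_+<\log2$.

\emph{Backward growth.} Every object satisfies $\ell(E)\geq\|[E]\|_1$. Therefore
\[
\ell(\alpha^{-n}G)\geq\sum_j\bigl\|[\alpha]^{-n}[S_j]\bigr\|_1\geq\rho_-^n,
\]
because the sum dominates the operator norm of $[\alpha]^{-n}$ for $\|\cdot\|_1$. By \eqref{compare}, $h_{\sigma,0}(\alpha^{-1})\geq\log\rho_->\log2$. Theorem \ref{main} now gives $d(\alpha)=h_{\sigma,0}(\alpha^{-1})$.
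\end{proof}

\begin{remark}
The category $\D$ is Ext-finite. The exact functor $U\mapsto(0,0,U)$ is left adjoint to the exact functor $V\mapsto V_3$, so $\Hom^*_{\D}(S_3,E)=\Hom^*_{\D^b(\V)}(\CC,E_3)$ has finite total dimension. The same then holds for $\Hom^*(X_j,E)=\Hom^*(S_3,\alpha^{-j}E)$, and $X_0,X_1,X_2$ generate $\D$.
\end{remark}

\begin{remark}
In this example Proposition \ref{quotient} gives
\[
d(\overline\alpha)=\tfrac12\bigl(h_{\sigma,0}(\alpha)+h_{\sigma,0}(\alpha^{-1})\bigr)>h_{\sigma,0}(\alpha).
\]
So the upper bound for $d(\overline\alpha)$ in \cite[Proposition 4.16]{Woolf} also needs the term $h_{\sigma,0}(\alpha^{-1})$. With that term included, it follows from $d(\overline\alpha)\leq d(\alpha)$ and Theorem \ref{main}.
\end{remark}

\end{document}
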